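\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, mathtools}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sO}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\newcommand{\sD}{\mathscr D}
\newcommand{\sP}{\mathscr P}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sV}{\mathscr V}
\newcommand{\sW}{\mathscr W}
\newcommand{\frm}{\mathfrak m}
\newcommand{\sHom}{\mathscr H\!om}
\newcommand{\Sing}[1]{{#1}_{\mathrm{sg}}}
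\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ext}{Ext}

\title[The Lipman--Zariski problem in higher order]{The Lipman--Zariski problem for differential operators of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study normal complex varieties whose sheaf of differential operators of order at most $m$ is locally free for a single $m$.
For $m = 2$, we show that this condition is equivalent to local freeness of the tangent sheaf, in every dimension.
It therefore forces smoothness for log canonical varieties, for local complete intersections and for varieties that are smooth in codimension two.
For arbitrary $m$ we prove the same equivalence for all normal surfaces, for hypersurfaces, and for isolated singularities that are not log terminal.
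\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal complex variety.
The Lipman--Zariski problem asks when local freeness of the tangent sheaf $\sT_X$ forces $X$ to be smooth~\cite{Lip65}.
It does so for hypersurfaces~\cite{SS72} and more generally for local complete intersections~\cite{Kal11}, for spectra of positively graded algebras~\cite{Hoc77}, for varieties that are smooth in codimension two~\cite{Fle88}, and for log canonical varieties~\cite{Dru14, GK14}.
A singular normal surface with free tangent sheaf has recently been announced in~\cite{OAI26}.

Vector fields are the first layer of the sheaves $\sD^m_X$ of differential operators of order at most $m$, since $\sD^1_X = \sO_X \oplus \sT_X$.
If $\sT_X$ is locally free, then so is every $\sD^m_X$ (Lemma~\ref{easy}).
This paper is about the converse.

\begin{ques} \label{main ques}
Suppose that $\sD^m_X$ is locally free for one $m \ge 2$.
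Is $\sT_X$ locally free?
In particular, is $X$ smooth if it belongs to one of the classes above?
\end{ques}

Modules of high order derivations were examined as a test for regularity by Ludington~\cite{Lud77}, in positive characteristic.
The closest results in characteristic zero concern the sheaf of principal parts $\sP^m_X$, whose dual is $\sD^m_X$.
If $\sP^m_X$ is locally free, then $X$ is smooth~\cite{BJNB19}.
If only $\sP^m_X/\text{torsion}$ is locally free, which means that the $m$-th Nash blow-up is trivial, smoothness was proved for normal toric varieties and normal hypersurfaces in~\cite{Dua14, Dua17}, and in the graded case and for $m = 2$ in~\cite{Sao25}.

The hypothesis of Question~\ref{main ques} is weaker than both of these.
It provides a frame of the jet bundle on the smooth locus, but the frame need not consist of jets of functions.
Nor need it be compatible with the filtration by order.
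Our first result answers the question completely for $m = 2$.

\begin{thm}[Operators of order two] \label{order two}
Let $X$ be a normal complex variety.
Then $\sD^2_X$ is locally free if and only if $\sT_X$ is locally free.
\end{thm}

Together with the results quoted in the first paragraph, this gives:

\begin{cor}[Smoothness criterion in order two] \label{cor two}
Let $X$ be a normal complex variety such that $\sD^2_X$ is locally free.
Then $X$ is smooth in each of the following cases:
\begin{itemize}
\item $X$ is log canonical,
\item $X$ is smooth in codimension two,
\item $X$ is a local complete intersection,
\item $X$ is the spectrum of a positively graded $\C$-algebra. \qed
\end{itemize}
\end{cor}

For operators of arbitrary order we use a different method, which leads to the following criterion.

\begin{prp}[Valuative criterion] \label{criterion}
Let $R$ be the local ring of a normal complex variety $X$ at a scheme-theoretic point $\zeta$, and let $m \ge 1$.
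Assume that
\begin{enumerate}[label=\textup{(\roman*)}]
\item the $R$-module $\sD^m_{X, \zeta}$ is free, and
\item\label{log val} there is a discrete valuation $\nu$ of $\C(X)$ with centre $\zeta$ such that $\nu(\delta f) \ge \nu(f)$ for all $\delta \in \sD^m_{X, \zeta}$ and all $f \in R$.
\end{enumerate}
Then $\sT_{X, \zeta}$ is free.
\end{prp}

We will see in Theorem~\ref{non klt} that such valuations exist at those generic points of the singular locus where $X$ is not klt.
This yields our second main result.

\begin{thm}[Operators of any order] \label{any order}
Let $X$ be a normal complex variety such that $\sD^m_X$ is locally free for some $m \ge 1$.
Then $\sT_X$ is locally free in codimension two.
Furthermore, $X$ is klt at the generic point of every irreducible component of $\Sing X$ of codimension at least three.
\end{thm}

\begin{cor}[Surfaces] \label{cor surf}
Let $X$ be a normal complex surface and $m \ge 1$.
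Then $\sD^m_X$ is locally free if and only if $\sT_X$ is locally free. \qed
\end{cor}

\begin{cor}[Hypersurfaces] \label{cor hyp}
A normal hypersurface $X$ in a smooth complex variety is smooth as soon as $\sD^m_X$ is locally free for one $m \ge 1$.
\end{cor}

\begin{rem}
We do not answer Question~\ref{main ques} in full when $m \ge 3$ and $\dim X \ge 3$.
Among isolated singularities, the case left open is that of klt singularities.
\end{rem}

\begin{rem}[Methods]
To prove Theorem~\ref{order two}, we differentiate a frame of $\sP^2$ twice and obtain an endomorphism that kills the Atiyah class~\cite{Ati57} of the tangent bundle of the smooth locus.
A trace argument of the kind used for negligible morphisms in tensor categories~\cite{AK02} shows that this endomorphism is invertible, unless a direct summand of the tangent bundle carries a non-degenerate quadratic form.
In that case we use the symmetry of the Atiyah class~\cite{Kap99}.
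Proposition~\ref{criterion} is a convexity argument modelled on the stability of the Veronese embedding~\cite{Kem78}.
The link between operators that lower a valuation and positivity of tangent bundles, which underlies Theorem~\ref{non klt}, was exploited for cones by Mallory~\cite{Mal21}.
\end{rem}

\section{Basic definitions}

Varieties are irreducible and defined over $\C$.
Throughout, $X$ is a normal variety of dimension $n$.
If $\mathscr I$ is the ideal of the diagonal, then $\sP^m_X = \sO_{X \times X} / \mathscr I^{m+1}$ is a sheaf of $\sO_X$-algebras via the first factor.
The second factor gives a ring homomorphism $j \colon \sO_X \to \sP^m_X$.
We have
\[ \sD^m_X = \sHom(\sP^m_X, \sO_X), \qquad \delta(f) = \langle \delta, j(f) \rangle. \]
In particular, $\sD^m_X$ is reflexive.
On the smooth locus, the principal symbol identifies $\sD^a / \sD^{a-1}$ with the symmetric power $S^a \sT$, and it is multiplicative.
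We put
\[ r_a = \rk S^a \sT = \binom{n + a - 1}{a}, \qquad N_m = \rk \sD^m = \binom{n + m}{n}. \]

\begin{lem} \label{easy}
If $\sT_X$ is locally free, then so is $\sD^m_X$ for all $m$.
If $\sD^m_X$ is locally free for some $m \ge 1$, then $K_X$ is $\Q$-Cartier.
\end{lem}

\begin{proof}
The ordered monomials of degree $\le m$ in a local basis of $\sT_X$ form a basis of $\sD^m_X$ on the smooth locus, and hence everywhere by reflexivity.
For the second claim, note that on the smooth locus $\det \sD^m$ is the $\binom{n+m}{n+1}$-th power of $\det \sT$.
\end{proof}

\subsection*{The local setting}

Given a point $\zeta \in X$, we write $(R, \frm)$ for its local ring, $K$ for the function field, and $U$ for the regular locus of $\Spec R$.
Sheaves without a subscript live on $U$.
By normality, $\Gamma(U, \sO) = R$, and a reflexive $R$-module is free if and only if its restriction to $U$ is a trivial bundle.
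Since idempotent matrices over a local ring have free image,
\begin{equation} \label{summand}
\text{every direct summand of a trivial bundle on $U$ is trivial.}
\end{equation}

Let $\nu$ be a discrete valuation of $K$ with centre $\zeta$, that is, its valuation ring $\sO_\nu$ dominates $R$.

\begin{dfn}[Degree of a lattice]
Let $\sV$ be a vector bundle on $U$ such that $(\det \sV)^{\otimes l}$ has a nowhere vanishing section $s$ for some $l > 0$.
A \emph{lattice} in $\sV$ is a finitely generated $\sO_\nu$-submodule $\Lambda$ of the generic fibre $\sV_K$ that spans $\sV_K$.
Writing $(\det \Lambda)^{\otimes l} = \sO_\nu \cdot f s$ with $f \in K^\times$, we set
\[ \deg \Lambda = \nu(f) / l, \qquad \mu(\Lambda) = \deg \Lambda / \rk \sV. \]
\end{dfn}

These numbers do not depend on $l$ and $s$, because $\nu$ vanishes on $R^\times$.
The degree is additive for the lattices induced on the graded pieces of a filtration, provided these pieces have torsion determinant.
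If $\Lambda$ is generated by elements of $\Gamma(U, \sV)$, then it has a basis among them, so we can take $f \in R$ and obtain $\deg \Lambda \ge 0$.
If $\Lambda$ is generated by a global frame of $\sV$, then $\deg \Lambda = 0$.

\begin{lem}[Products of lattices] \label{product}
Assume that $K_X$ is $\Q$-Cartier at $\zeta$.
Let $\Lambda_1$, $\Lambda_2$, $\Lambda_3$ be lattices in $S^a \sT$, $S^b \sT$, $S^{a+b} \sT$, respectively, such that $\Lambda_1 \cdot \Lambda_2 \subset \Lambda_3$.
Then
\[ \mu(\Lambda_3) \le \mu(\Lambda_1) + \mu(\Lambda_2). \]
\end{lem}

\begin{proof}
Put $V_1 = S^a \C^n$, $V_2 = S^b \C^n$, $V_3 = S^{a+b} \C^n$, with their $\mathrm{SU}(n)$-invariant inner products, and let $t \in V_1^* \otimes V_2^* \otimes V_3$ be the multiplication map.
Consider the action of $\mathrm{SL}(V_1) \times \mathrm{SL}(V_2) \times \mathrm{SL}(V_3)$.
The derivative of $\| t \|^2$ along a traceless Hermitian endomorphism $A$ of $V_i$ has the form $\tr(A M_i)$, where $M_i$ commutes with $\mathrm{SU}(n)$.
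By Schur's lemma $M_i$ is a scalar, so the derivative vanishes.
By~\cite{KN79}, the orbit of $t$ is closed.
As $t \ne 0$, there is a homogeneous invariant polynomial $F$ of degree $d > 0$ with $F(t) \ne 0$.
We may assume that $d$ is divisible by $r_a r_b r_{a+b}$.

Choose a basis of $\sT_K$, and let $\Lambda_0$ be the lattice it generates.
Write $\Lambda_1 = g_1 S^a \Lambda_0$, $\Lambda_2 = g_2 S^b \Lambda_0$ and $\Lambda_3 = g_3 S^{a+b} \Lambda_0$ with $g_i \in \mathrm{GL}(V_i \otimes K)$.
By assumption, the tensor $t'(x, y) = g_3^{-1} t(g_1 x, g_2 y)$ has entries in $\sO_\nu$.
Therefore
\[ F(t') = (\det g_1)^{d / r_a} (\det g_2)^{d / r_b} (\det g_3)^{-d / r_{a+b}} \, F(t) \]
lies in $\sO_\nu$.
The claim follows by applying $\nu$, since $\mu(S^k \Lambda_0) = k \, \mu(\Lambda_0)$ for all $k$.
\end{proof}

\section{Differential operators at non-klt points}

In this section we construct the valuations required by Proposition~\ref{criterion}.
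No freeness assumption is needed here.

We use the generic semipositivity theorem of Campana and P\u aun, \cite[Thm.~2.1]{CP15} and~\cite[Thm.~1.3]{CP19}, in the following form.
\emph{Let $(F, \Delta)$ be a projective log canonical pair with $K_F + \Delta$ pseudoeffective, let $H$ be ample on $F$, and let $\rho \colon F' \to F$ be a cover adapted to $\Delta$.
Then every torsion-free quotient of a reflexive tensor power of the orbifold cotangent sheaf $\rho^* \Omega^1(F, \Delta)$ has non-negative degree with respect to $\rho^* H$.}

\begin{thm}[Valuations preserved by operators] \label{non klt}
Let $X$ be a normal variety with $K_X$ $\Q$-Cartier, and let $m \ge 1$.
Let $\zeta$ be the generic point of an irreducible component $W$ of $\Sing X$.
If $X$ is not klt at $\zeta$, then there is a divisorial valuation satisfying condition~\ref{log val} of Proposition~\ref{criterion}.
\end{thm}

\begin{proof}
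We may assume that $X$ is affine and that $\Sing X = W$.
Let $c \ge 2$ be the codimension of $W$.
Take the log canonical model of $X$~\cite[Thm.~1.1]{OX12}, followed by a dlt blow-up~\cite[Thm.~3.1]{KK10}.
This gives a projective birational morphism $\pi \colon Y \to X$, with reduced exceptional divisor $E$, such that $(Y, E)$ is $\Q$-factorial and dlt and $K_Y + E$ is $\pi$-nef.
By the negativity lemma, all components of $E$ have discrepancy $\le -1$, so they map into $W$.
At least one of them dominates $W$, since otherwise $X$ would be klt at $\zeta$.
After shrinking $X$, all of them do.

Where $(Y, E)$ has simple normal crossings, let $\sD^m(-\log E)$ be the bundle of operators of order $\le m$ generated by functions and logarithmic vector fields.
Let $G$ be the smallest effective divisor supported on $E$ such that every $\delta \in \Gamma(X, \sD^m_X)$ is a section of $\sO(G) \otimes \sD^m(-\log E)$ at the generic points of $E$.
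Logarithmic operators do not decrease the order of vanishing along a component of $E$.
It is thus enough to show that $G = 0$.
Suppose that $G \ne 0$.

Fix an ample divisor $H$ on $Y$.
Intersect $Y$ with the pullbacks of $\dim W$ general hyperplane sections of $X$ and with $c - 2$ general members of a very ample multiple of $H$.
On the resulting normal surface, $G$ restricts to a nonzero exceptional divisor, which has negative self-intersection.
Hence there are a component $V$ of $G$ and a component $F$ of a general fibre of $V \to W$ such that
\begin{equation} \label{negative}
G \cdot H^{c-2} \cdot F < 0.
\end{equation}
Here $F$ is normal and projective of dimension $c - 1$.
Adjunction gives $(K_Y + E)|_F = K_F + \Delta$, where $(F, \Delta)$ is dlt and $K_F + \Delta$ is nef.

Recall the structure of dlt pairs in codimension two, see~\cite[Sec.~3.3]{Kol13} and~\cite[Sec.~9]{GKKP11}.
Away from a subset of codimension three in $Y$, at every point of $E$ the pair $(Y, E)$ either has simple normal crossings, or it is the quotient of a smooth variety with a smooth divisor by a cyclic group acting freely in codimension one.
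In the second case the group acts faithfully on the divisor, and if its order is $r$, it contributes the coefficient $1 - 1/r$ to the different.
These charts define an orbifold $\mathcal Y$ near $E$, with suborbifolds $\mathcal V \supset \mathcal F$ lying over $V \supset F$.
The orbifold $\mathcal F$ covers $F$ outside a subset of codimension two, and $\Omega^1_{\mathcal F}(\log \lfloor \Delta \rfloor)$ pulls back to $\rho^* \Omega^1(F, \Delta)$ on an adapted cover.

Choose $\delta \in \Gamma(X, \sD^m_X)$ whose pole order along $V$ equals the coefficient of $V$ in $G$.
The charts are \'etale in codimension one.
So $\delta$ is a section of the vector bundle $\sO(G) \otimes \sD^m(-\log E)$ on $\mathcal Y$ in codimension one, and therefore everywhere.
Its restriction to $\mathcal V$ is nonzero, and so is its restriction to $\mathcal F$ because $F$ is general.

The bundle $\sT_{\mathcal Y}(-\log E)|_{\mathcal V}$ is an extension of the logarithmic tangent bundle of $\mathcal V$ by a trivial line bundle, and the normal bundle of $\mathcal F$ in $\mathcal V$ is trivial.
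Refining the filtration by order, we see that $\sD^m(-\log E)|_{\mathcal F}$ has a filtration whose graded pieces are of the form $S^k \sT_{\mathcal F}(-\log \lfloor \Delta \rfloor)$.
For some $k \ge 0$ we thus obtain a nonzero map
\[ \Omega^1_{\mathcal F}(\log \lfloor \Delta \rfloor)^{\otimes k} \longrightarrow \sO(G)|_{\mathcal F}. \]
On an adapted cover, its image has negative degree by~\eqref{negative}.
This is absurd for $k = 0$, and it contradicts generic semipositivity for $k > 0$.
\end{proof}

\section{Proof of main results}

\subsection*{Proof of Theorem~\ref{order two}}

One direction is Lemma~\ref{easy}.
For the other, we work in the local setting at a point of $X$ and assume that $\sD^2$ is trivial on $U$.
Write $\Omega = \Omega^1_U$, and let $\sQ \subset \Omega \otimes \Omega$ be the bundle of symmetric bilinear forms on $\sT$.
We have $\sP^2 = \sO \oplus \sJ$ with $\sJ = \mathscr I / \mathscr I^3$, and $\sJ$ is trivial by~\eqref{summand}.
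There is an exact sequence
\begin{equation} \label{jets}
0 \longrightarrow \sQ \longrightarrow \sJ \longrightarrow \Omega \longrightarrow 0.
\end{equation}

Cover $U$ by open sets $U_a$ on which $\sT$ has a torsion-free connection $\nabla^a$.
The differences $\gamma_{ab} = \nabla^a - \nabla^b$ form a cocycle with values in $\sW = \sQ \otimes \sT$.
Let $\alpha \in H^1(U, \sW)$ be its class.
The second-order operator $f \mapsto \nabla^a \mathrm d f$ defines a linear map $h^a \colon \sJ \to \sQ$ over $U_a$.
We normalize the inclusion in~\eqref{jets} so that every $h^a$ is a retraction.
If $e$ is a local section of $\sJ$ with image $\omega$ in $\Omega$, then
\begin{equation} \label{change}
h^a(e) - h^b(e) = - \omega \circ \gamma_{ab} = \nabla^a \omega - \nabla^b \omega.
\end{equation}
In particular, $\pm\alpha$ is the extension class of~\eqref{jets} in $\Ext^1(\Omega, \sQ) = H^1(U, \sW)$.

We distinguish two cases, according to the image of the pairing
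\begin{equation} \label{pairing}
\Gamma(U, \sQ^*) \times \Gamma(U, \sQ) \longrightarrow R.
\end{equation}

\subsubsection*{Case 1: the pairing takes values in $\frm$}

We will show that $\alpha = 0$.
Then $\Omega$ is a direct summand of $\sJ$, and we are done by~\eqref{summand}.

Let $(e_i)$ be a frame of $\sJ$ and let $\omega_i \in \Gamma(U, \Omega)$ be the image of $e_i$.
Define $\sigma_i \in \Gamma(U, \sQ^*)$ by $q = \sum_i \sigma_i(q) e_i$ for local sections $q$ of $\sQ$.
Applying the projection to $\Omega$ and the retraction $h^a$, we get
\begin{equation} \label{orth}
\sum_i \sigma_i(q) \, \omega_i = 0, \qquad \sum_i \sigma_i(q) \, h^a(e_i) = q.
\end{equation}
By~\eqref{change}, the tensors $h^a(e_i) - \nabla^a \omega_i$ glue to $\theta_i \in \Gamma(U, \Omega \otimes \Omega)$.
Let $\iota \colon \sQ \to \Omega \otimes \Omega$ be the inclusion, and put $\theta = \sum_i \sigma_i \otimes \theta_i \colon \sQ \to \Omega \otimes \Omega$.
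Then
\begin{equation} \label{first der}
\sum_i \sigma_i(q) \, \nabla^a \omega_i = (\iota - \theta)(q).
\end{equation}

We now differentiate once more.
Our convention is $(\nabla \omega)(u, w) = (\nabla_u \omega)(w)$.
For a $1$-form $\omega$, let $C^a(\omega)$ be the cubic form $u \mapsto (\nabla^a \nabla^a \omega)(u, u, u)$.
Substituting $\nabla^a = \nabla^b + \gamma$, where $\gamma = \gamma_{ab}$, gives
\[ C^a(\omega)(u) - C^b(\omega)(u) = - 2 (\nabla^b \omega) \big( u, \gamma(u, u) \big) - (\nabla^b \omega) \big( \gamma(u, u), u \big) + \omega \big( \kappa(u) \big), \]
where $\kappa(u) = 2 \gamma \big( u, \gamma(u, u) \big) - (\nabla^b_u \gamma)(u, u)$ does not depend on $\omega$.
For any linear map $B \colon \sQ \to \Omega \otimes \Omega$, define a linear map $L_B \colon \sW \to \sHom(\sQ, S^3 \Omega)$ by
\[ L_B(\gamma)(q)(u) = 2 B(q) \big( u, \gamma(u, u) \big) + B(q) \big( \gamma(u, u), u \big). \]
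Set $F^a = \sum_i \sigma_i \otimes C^a(\omega_i)$, a section of $\sHom(\sQ, S^3 \Omega)$ over $U_a$.
In $F^a - F^b$, the terms containing $\kappa$ cancel by the first identity in~\eqref{orth}.
By~\eqref{first der}, what remains is $F^a - F^b = - L_{\iota - \theta}(\gamma_{ab})$.
Hence
\begin{equation} \label{killed}
(L_\iota - L_\theta)(\alpha) = 0 \quad \text{in } H^1 \big( U, \sHom(\sQ, S^3 \Omega) \big).
\end{equation}

We have $L_\iota(\gamma)(q)(u) = 3 q \big( u, \gamma(u, u) \big)$.
If this vanishes for all $q$ and $u$, then the product $u \cdot \gamma(u, u) \in S^2 \sT$ vanishes for all $u$, so $\gamma = 0$.
Thus $L_\iota$ is induced by an injective map of $\mathrm{GL}_n$-representations.
By complete reducibility, it has a left inverse $\Pi$ defined on all of $U$.
Put $\varphi = \Pi \circ L_\theta$, an endomorphism of $\sW$.
By~\eqref{killed}, $\id - \varphi$ kills $\alpha$.

It remains to see that $\id - \varphi$ is invertible.
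Fix $k \ge 1$.
For each $i$, the map
\[ \sQ^* \longrightarrow \sO, \qquad \sigma \longmapsto \tr \big( \Pi \circ L_{\sigma \otimes \theta_i} \circ \varphi^{k-1} \big) \]
is $\sO$-linear, so it is the pairing with some $q_i \in \Gamma(U, \sQ)$.
Consequently $\tr(\varphi^k) = \sum_i \sigma_i(q_i) \in \frm$.
By Newton's identities, $\det(\id - \varphi) \in 1 + \frm$, and this is a unit of $R$.

\subsubsection*{Case 2: the pairing takes a unit value}

Choose $\sigma \in \Gamma(U, \sQ^*)$ and $q \in \Gamma(U, \sQ)$ with $\sigma(q) \in R^\times$.
View them as symmetric maps $q \colon \sT \to \Omega$ and $\sigma \colon \Omega \to \sT$.
The endomorphism $\psi = \sigma \circ q$ of $\sT$ is self-adjoint for $q$, and its trace is a unit.

Both the hypothesis and the conclusion of the theorem are \'etale-local.
After passing to an \'etale neighbourhood, we may therefore assume that the characteristic polynomial of $\psi$ is a product $\chi_0 \chi_1$ of monic polynomials in $R[x]$, where $\chi_0$ is a power of $x$ modulo $\frm$ and $\chi_1(0)$ is a unit.
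Since $\tr \psi$ is a unit, $\deg \chi_1 > 0$.
We get a decomposition $\sT = \sT_0 \oplus \sT_1$ with $\sT_1 \ne 0$, such that $\psi$ is an automorphism of $\sT_1$.
The two projectors are polynomials in $\psi$, so the summands are $q$-orthogonal.
It follows that $q$ is non-degenerate on every fibre of $\sT_1$.

We claim that $\sT_1$ has a connection $\nabla$ on $U$.
Write $[-, -]_1$ for the $\sT_1$-component of the Lie bracket.
For local sections $z$ of $\sT_0$ and $u, v, w$ of $\sT_1$, set $\nabla_z v = [z, v]_1$ and define $\nabla_u v$ by Koszul's formula
\begin{align*}
2 q(\nabla_u v, w) = {} & u \, q(v, w) + v \, q(u, w) - w \, q(u, v) \\
& + q \big( [u, v]_1, w \big) - q \big( [u, w]_1, v \big) - q \big( [v, w]_1, u \big).
\end{align*}
These expressions are $\sO$-linear in $z$, $u$ and $w$ and satisfy the Leibniz rule in $v$.
This proves the claim.

The bundle $\sW$ is a direct summand of $\Omega \otimes \Omega \otimes \sT$, and the image of $\alpha$ in $H^1(U, \Omega \otimes \Omega \otimes \sT)$ is the Atiyah class of $\sT$.
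It can be computed from any system of local connections.
Using direct sums of $\nabla$ with local connections on $\sT_0$, we see that it lies in the summand $H^1(U, \Omega \otimes \Omega_0 \otimes \sT_0)$, where $\Omega_i = \sT_i^*$.
Being symmetric in the first two factors, $\alpha$ even lies in $H^1(U, S^2 \Omega_0 \otimes \sT_0) = \Ext^1(\Omega_0, S^2 \Omega_0)$.
As $\pm \alpha$ is the class of~\eqref{jets}, we conclude that
\[ \sJ \cong \sJ_0 \oplus \Omega_1 \oplus (\Omega_0 \otimes \Omega_1) \oplus S^2 \Omega_1, \]
where $\sJ_0$ is an extension of $\Omega_0$ by $S^2 \Omega_0$.
By~\eqref{summand}, $\Omega_1$ is trivial.
It has positive rank, so $\Omega_0$ is a direct summand of $\Omega_0 \otimes \Omega_1$ and hence trivial as well.
Thus $\sT$ is trivial. \qed

\subsection*{Proof of Proposition~\ref{criterion}}

We use the local setting at $\zeta$.
By Lemma~\ref{easy}, $\det \sT$ is torsion, so all degrees below are defined.
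Put $D = \Gamma(U, \sD^m)$ and $P = \Gamma(U, \sP^m)$.
These are mutually dual free $R$-modules, and $P$ is an $R$-algebra.
Consider the lattice $\Lambda = \sO_\nu \cdot D$ in $\sD^m$.
It is generated by a global frame, so $\deg \Lambda = 0$.

\subsubsection*{Step 1: $\Lambda$ is a right $\sO_\nu$-module}

The lattice dual to $\Lambda$ is the algebra $P_\nu = \sO_\nu \otimes_R P$.
For $0 \ne g \in R$, condition~\ref{log val} says that $j(g)/g \in P_\nu$.
This element differs from $1$ by a nilpotent, so it is a unit of $P_\nu$.
As $j$ is multiplicative, $j(f)/f$ is a unit of $P_\nu$ for every $f \in K^\times$.
In particular, $j(\sO_\nu) \subset P_\nu$.
The map $\delta \mapsto \delta \circ f$ is dual to multiplication by $j(f)$, so it preserves $\Lambda$ for all $f \in \sO_\nu$.

Let $\Lambda'$ be the lattice in $\sD^{2m}$ generated by the compositions $\delta_1 \circ \delta_2$ with $\delta_1, \delta_2 \in D$.
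These are global sections, so $\deg \Lambda' \ge 0$.
By what we have just shown, $\Lambda \circ \Lambda \subset \Lambda'$.

\subsubsection*{Step 2: convexity}

Let $\Lambda_a$ ($0 \le a \le m$) and $\Lambda'_s$ ($0 \le s \le 2m$) be the lattices that $\Lambda$ and $\Lambda'$ induce in the graded pieces $S^a \sT$ and $S^s \sT$.
Denote their slopes by $\mu_a$ and $\mu'_s$.
Since symbols are multiplicative, $\Lambda_a \cdot \Lambda_b \subset \Lambda'_{a+b}$.
Additivity of the degree and Lemma~\ref{product} give
\begin{equation} \label{three}
\sum_{a=0}^m r_a \mu_a = 0, \qquad \sum_{s=0}^{2m} r_s \mu'_s \ge 0, \qquad \mu'_{a+b} \le \mu_a + \mu_b.
\end{equation}
For $0 \le a, b \le m$, define positive numbers
\[ p_{ab} = \binom ma \binom mb \int_0^1 x^{a+b} (1 - x)^{2m - a - b} \, n x^{n-1} \, \mathrm d x. \]
Euler's beta integral shows that $\binom Ms \int_0^1 x^s (1 - x)^{M-s} \, n x^{n-1} \, \mathrm d x = r_s / N_M$ for $0 \le s \le M$.
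By the binomial theorem and Vandermonde's identity, it follows that
\[ \sum_b p_{ab} = \frac{r_a}{N_m}, \qquad \sum_a p_{ab} = \frac{r_b}{N_m}, \qquad \sum_{a + b = s} p_{ab} = \frac{r_s}{N_{2m}}. \]
Combining this with~\eqref{three}, we obtain
\[ 0 \le \sum_{a, b} p_{ab} \, \mu'_{a+b} \le \sum_{a, b} p_{ab} \, (\mu_a + \mu_b) = 0. \]
Hence $\mu_a + \mu_b = \mu'_{a+b}$ for all $a$ and $b$.

The lattice $\Lambda$ contains $\sO_\nu$, and $\delta \mapsto \delta(1)$ maps $\Lambda$ into $\sO_\nu$.
Therefore $\Lambda_0 = \sO_\nu$ and $\Lambda_1 = \Lambda \cap \sT_K$.
In particular, $\mu_0 = 0$.
From $\mu_a + \mu_0 = \mu_{a-1} + \mu_1$ we get $\mu_a = a \mu_1$, and the first equation in~\eqref{three} now forces $\mu_1 = 0$.

\subsubsection*{Step 3: extending the tangent bundle}

Identify $\sD^m$ with $\sO^{N}$, $N = N_m$, by a basis of $D$.
The subbundle $\sT \subset \sO^N$ defines a morphism $\phi$ from $U$ to the Grassmannian $\mathrm{Gr}(n, N)$.
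Let $s$ be a nowhere vanishing section of $(\det \sT)^{\otimes l}$, and let $w \in S^l (\bigwedge^n R^N)$ be its image.
The entries of $w$ are homogeneous coordinates of $\phi$ for the $l$-th Veronese of the Pl\"ucker embedding.

Since $\deg \Lambda_1 = 0$, the section $s$ generates $(\det \Lambda_1)^{\otimes l}$.
As $\Lambda_1$ is a direct summand of $\Lambda = \sO_\nu^N$, some entry of $w$ has valuation zero.
This entry is a unit of $R$, because $\nu$ has centre $\zeta$.
So $\phi$ extends to $\Spec R$.
Pulling back the tautological bundle, we see that $\sT$ extends to a vector bundle on $\Spec R$.
Hence $\sT$ is trivial. \qed

\subsection*{Proof of Theorem~\ref{any order}}

By Lemma~\ref{easy}, $K_X$ is $\Q$-Cartier.
Let $W$ be an irreducible component of $\Sing X$, with generic point $\zeta$.

Assume first that $X$ is not klt at $\zeta$.
By Theorem~\ref{non klt} and Proposition~\ref{criterion}, $\sT_X$ is free near $\zeta$.
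A normal variety that is smooth in codimension two and has locally free tangent sheaf is smooth~\cite{Fle88}.
So $W$ has codimension two, which proves the second assertion.

It remains to treat the case where $W$ has codimension two and $X$ is klt at $\zeta$.
Near a general point of $W$, the variety $X$ is then analytically isomorphic to $\C^n / \Gamma$, with $\Gamma \subset \mathrm{GL}_n(\C)$ a finite group acting freely in codimension one~\cite[Prop.~9.4]{GKKP11}.
The decomposition $\sD^m_{\C^n} = \bigoplus_{a \le m} S^a \sT_{\C^n}$ given by linear coordinates is $\Gamma$-equivariant.
It descends to the smooth locus of the quotient and extends by reflexivity.
Thus $\sT_X$ is analytically-locally a direct summand of the free sheaf $\sD^m_X$, and it is free at $\zeta$. \qed

\subsection*{Proof of Corollary~\ref{cor hyp}}

By Theorem~\ref{any order} and~\cite{SS72}, $X$ is smooth in codimension two.
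This implies that $\sP^m_X$ is reflexive~\cite{AD19}; we recall the argument.
If $X$ is locally defined by $f = 0$ in the smooth variety $A$, then multiplication by $j(f)$ gives an exact sequence
\[ 0 \longrightarrow \sP^{m-1}_A \big|_X \longrightarrow \sP^m_A \big|_X \longrightarrow \sP^m_X \longrightarrow 0. \]
So $\sP^m_X$ has depth at least two at every scheme-theoretic point of $\Sing X$, and it is locally free elsewhere.

It follows that $\sP^m_X = (\sD^m_X)^*$ is locally free.
Hence $\sO_{X, x} / \frm_x^{m+1}$ has length $N_m = \sum_{a \le m} r_a$ for every closed point $x$.
Since $\dim \frm_x^a / \frm_x^{a+1} \ge r_a$ for all $a$, we must have $\dim \frm_x / \frm_x^2 = n$. \qed

\begin{exm}[Sharpness of Theorem~\ref{order two}]
In Theorem~\ref{order two}, the sheaf $\sD^2_X$ cannot be replaced by its sheaf of symbols $\sD^2_X / \sD^1_X$.
For $X = \C^n / \{ \pm 1 \}$ with $n \ge 2$, the latter is freely generated by the classes of the invariant operators $\partial_i \partial_k$, $i \le k$.
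On the other hand, $\sT_X$ is minimally generated at the vertex by the $n^2$ vector fields $x_i \partial_k$, so it is not free.
Nor can the conclusion be strengthened to smoothness, in view of Lemma~\ref{easy} and the surface announced in~\cite{OAI26}.
\end{exm}

\end{document}
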